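\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rin}{\mathrm{R2}^0}
\newcommand{\Rout}{\mathrm{R2}_2}
\newcommand{\Rtri}{\mathrm{R3}_3}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1:}} }

\begin{document}

\title{Simplifying indefinite fibrations by sorting rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Saeki that any indefinite fibration of a closed oriented $4$--manifold over the $2$--sphere can be turned into a simplified one by an explicit sequence of always-realizable moves. We draw the round image as a rectangular diagram on the sphere and show that, once its rows all face the same pole, they can be put in any order. Sorted along the curve, they form a spiral whose double points are nested kinks. The algorithm needs only seven of the ten original moves, and in particular avoids criss-cross braiding. It also shows that the round image can be made embedded and directed without changing the isotopy class of the round locus.
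\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A map from a closed oriented $4$--manifold onto a surface is an \emph{indefinite fibration} if its only singularities are indefinite folds and cusps, which form circles called the \emph{round locus}, and finitely many Lefschetz critical points. Examples are the broken Lefschetz fibrations of Auroux, Donaldson and Katzarkov \cite{ADK} and indefinite Morse $2$--functions. Over the $2$--sphere, the easiest ones to work with are the \emph{simplified} fibrations of \cite{B1}, for which
\begin{itemize}
\item the round locus is a single circle, or is empty,
\item the map is injective on its singular set,
\item all fibers are connected, and
\item the Lefschetz critical values lie on the side of the round image where the fibers have higher genus.
\end{itemize}

Baykur and Saeki proved that every indefinite fibration over $S^2$ can be simplified by an algorithm made of \emph{always-realizable} moves \cite[Theorem~1.1]{BS}. These are changes of the singular image that can be realized by a homotopy with no knowledge of the vanishing cycles. In this paper we give a simpler proof of their theorem, with a shorter list of moves:

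\begin{thm}\label{main}
Let $f\colon X\to S^2$ be an indefinite fibration on a closed, connected, oriented $4$--manifold. An explicit finite sequence of always-realizable moves homotopes $f$ to a simplified indefinite fibration. In particular, the result is fiber-connected and directed, its singular image is embedded, and its round locus is connected. The only moves needed are the mono-germ moves flip, unsink and cusp merge, and the multi-germ moves push, $\Rin$, $\Rout$ and $\Rtri$.
\end{thm}

The list in \cite{BS} contains three more moves: $\mathrm{R2}^1$, $\mathrm{R3}_2$ and criss-cross braiding. The last is a combination of moves that are not all always-realizable, and it needs a separate justification. It also reconnects the round locus. Without it, the round locus changes only at the cusp merges, and we obtain the following by-product.

\begin{thm}\label{samelocus}
With the same moves, but no cusp merges, $f$ can be homotoped to a fiber-connected, directed broken Lefschetz fibration with embedded singular image, whose round locus is isotopic to that of $f$.
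\end{thm}

Here is the idea. We draw the round image with arcs of parallels (\emph{rows}) and arcs of meridians (\emph{columns}), and we arrange that the normal arrows of all rows point south. The bottom row can then be carried around the back of the sphere to the top. Moreover, interchanging the two top rows is only an isotopy, unless one of them lies entirely over the other. A cyclic shift and an adjacent transposition generate the symmetric group, so the rows can be put in any order (Proposition~\ref{sort}). Sorting lets us bring any two components together to merge them, and then turns the one remaining curve into a spiral, which unwinds.

\smallskip
The proof in \cite{BS} first makes the round image a closed braid, and makes this braid pure by criss-cross braiding. It then frees the strands by a double induction, on the number of strands and on the number of extrema of a strand, and finally rearranges and merges the resulting circles. Saeki extended this approach to other dimensions in \cite{S}. Williams gave a shorter simplification algorithm for indefinite Morse $2$--functions in \cite[Section~3]{W}. It begins by raising the fiber genera with births, and it rests on an analysis of Reidemeister type moves in terms of fiber genera and vanishing cycles, so it does not stay within the moves of \cite[Theorem~1.1]{BS}. The present proof involves no genus conditions or vanishing cycles, and one general position argument justifies all three of its Reidemeister type moves.

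Several ingredients are borrowed. Sweeping fold arcs over the poles, the removal of kinks (Lemma~\ref{kink}), the connectedness of the highest fiber (Lemma~\ref{fiber}) and the merging of circles after flips all occur in \cite{BS}, and Proposition~\ref{directed} is a rectangular version of \cite[Theorem~4.1]{BS}. We prove what we need of these. The last step of the algorithm is Baykur's flip and slip \cite{B2}. Rectangular diagrams, their cyclic permutations, and their conversion to closed braids by complementing the backward rows come from knot theory; see Cromwell \cite{Cr}, Dynnikov \cite{D} and Menasco \cite{M}. What is new is the sorting of rows by always-realizable moves, which takes the place of criss-cross braiding and the double induction.

\section{Preliminaries}

All manifolds and maps are smooth, and $X$ is a closed, connected, oriented $4$--manifold. We follow the terminology of \cite{BS}.

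\subsection{Indefinite fibrations and base diagrams} \

A surjective map $f\colon X\to S^2$ is an \emph{indefinite fibration} if near each singular point it has one of the forms
\begin{align*}
(t,x_1,x_2,x_3)&\mapsto (t,\,-x_1^2-x_2^2+x_3^2) &&\text{(indefinite fold)},\\
(t,x_1,x_2,x_3)&\mapsto (t,\,x_1^3+tx_1+x_2^2-x_3^2) &&\text{(indefinite cusp)},\\
(z_1,z_2)&\mapsto z_1z_2 &&\text{(Lefschetz singularity)},
\end{align*}
the last in orientation preserving complex coordinates. It is a \emph{broken Lefschetz fibration} if it has no cusps. The folds and cusps form the \emph{round locus} $Z_f$. As usual, we assume that $f$ is injective on its singular set except for transverse double points of fold arcs.

A \emph{region} is a component of the complement of the \emph{round image} $f(Z_f)$. The regular fibers over a region are all diffeomorphic. Each fold arc in the round image carries a normal \emph{arrow}, pointing the way in which the second target coordinate of the fold model increases. The arrow goes from the \emph{higher side} of the arc to its \emph{lower side}. The fiber on the higher side is obtained from the fiber on the lower side by adding a tube. The \emph{base diagram} is the round image with its arrows, together with the Lefschetz critical values.

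The map $f$ is \emph{fiber-connected} if all its fibers are connected. It is \emph{directed} if, after an isotopy of $S^2$, the round image misses the poles and is transverse to the meridians, with all arrows pointing south. A simplified fibration is therefore directed.

\subsection{Rectangular diagrams} \

Suppose $f$ has no cusps. We call its diagram \emph{rectangular} if the image of each circle of $Z_f$ misses the poles and consists alternately of \emph{rows}, which are proper closed arcs of parallels, and \emph{columns}, which are arcs of meridians. We require that no two rows lie on one parallel and no two columns on one meridian. Corners are understood to be rounded. Any diagram without cusps is isotopic to a rectangular one: move it off the poles, turn each double point so that its branches follow a parallel and a meridian, approximate the remaining arcs by staircases, and shift the segments slightly.

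The \emph{span} $I_a\subset S^1$ of a row $a$ is its arc of longitudes. A row \emph{faces} north or south according to its arrow. We orient the round image so that south-facing rows run east and north-facing rows run west. A column just joins the two row ends on its meridian. So the round image is determined up to isotopy by the spans of the rows, their arrows, and their order from north (the top) to south (the bottom). To \emph{reorder} rows is to change this order while keeping all spans and arrows.

The top row can be isotoped across the polar cap onto the complementary arc of its parallel, and so can the bottom row. We call this a \emph{swing}. It reverses the direction in which the row faces.

\section{Base diagram moves}

As in \cite{BS}, diagrams are considered up to ambient isotopy of $S^2$, which is realized by composing $f$ with the isotopy.

\subsection{Mono-germ moves} \

We use three standard homotopies.
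\begin{itemize}
\item An \emph{unsink} replaces any given cusp by a smooth fold arc and a Lefschetz singularity \cite{L}.
\item A \emph{flip} inserts a swallowtail in any given fold arc \cite{L}. This is a small loop on the higher side of the arc, with one double point and two cusps. Its arrows and cusps point out of the loop.
\item A \emph{cusp merge} cancels two cusps that point into the same region, along an arc in that region. It is realizable whenever the regular fibers over the region are connected \cite{Lev,L,BH}. It changes $Z_f$ by a band move, so cusps on different circles give their band sum.
\end{itemize}

\subsection{Multi-germ moves} \

A \emph{push} takes a Lefschetz critical value across a fold arc, from the lower side to the higher side. It is always realizable \cite{B1}. Call a region \emph{inward} if all arrows on its boundary point into it. Our Reidemeister type moves, each made in a disk free of other singular values, are as follows.
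\begin{itemize}
\item $\Rin$ passes two arcs whose arrows point at each other through one another, creating two double points.
\item $\Rout$ removes an inward bigon.
\item $\Rtri$ passes a side of an inward triangle across the opposite vertex.
\end{itemize}
The next lemma is known \cite{BS,W}, and we recall its proof.

\begin{lem}\label{reid}
The moves $\Rin$, $\Rout$ and $\Rtri$ are always realizable.
\end{lem}

\begin{proof}
In each case there are coordinates $(t,s)$ on a rectangle around the move in which all arcs are graphs over the $t$--axis, exactly one has its arrow pointing up, and the move consists of raising that arc. Over the rectangle $t\circ f$ is a submersion, so $f$ is a path of Morse functions $s\circ f$ on a $3$--dimensional cobordism. The arc to be raised comes from a critical point of index $2$, and all other critical points have index $1$.

The ascending manifold of the former and the descending manifolds of the latter meet a level surface in finite sets. For a generic path of gradient-like vector fields these sets stay disjoint, since $0+0+1<2$. Thus the ascending disk of the index $2$ point reaches the top of the cobordism for every $t$. By the rearrangement lemma with parameters (\cite{Ce}; see \cite[Lemma~2.1]{La}), a critical value can be raised to any level below the boundary of an ascending disk, by a deformation which is supported near that disk and creates no critical points.
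\end{proof}

All the moves above, except cusp merge, preserve the isotopy class of $Z_f$.

From now on we unsink all cusps, other than those about to be merged, as soon as they appear. We also leave the Lefschetz critical values out of the diagrams. They never obstruct a move: a flip, a cusp merge or an $\Rin$ takes place near a point or an arc which we can choose to miss them, and they can be pushed out of an inward bigon or triangle.

\subsection{Two combination moves} \

\begin{lem}\label{kink}
A kink that bounds an inward monogon can be deleted.
\end{lem}

\begin{proof}
Apply a flip to the side of the monogon. The swallowtail appears outside it, and the new double point turns the monogon into an inward bigon. An $\Rout$ now removes both double points.
\end{proof}

\begin{lem}\label{raise}
In a rectangular diagram, let a south-facing row $a$ be immediately above a north-facing row $b$ in the order of the rows. Then $a$ and $b$ can be interchanged.
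\end{lem}

\begin{proof}
Consider the band between the parallels of $a$ and $b$. A column attached to neither row either misses this band or crosses it completely. So away from $I_a\cap I_b$ the interchange is an isotopy.

Let $J$ be a component of $I_a\cap I_b$. As the rows run in opposite directions, they lie on the same side of any column they share, and so $J$ is not a single point. The columns crossing the band cut the rectangle over $J$ into cells. Apply $\Rin$ to $a$ and $b$ in each cell, and widen the new bigons. Now $b$ is above $a$ everywhere over $J$, except near the cutting columns and the two ends. At these places there are four possibilities, shown in Figure~\ref{figraise}.
\begin{enumerate}
\item[(i)] At a cutting column, $a$ and $b$ bound a bigon into which their arrows point, and the column divides it into two triangles. The arrow of the column points into one of these, which is therefore inward. An $\Rtri$ on this triangle moves the column off the bigon, and an $\Rout$ removes the bigon.
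\item[(ii)] The column at an end of $J$ is attached to one of the rows and leads away from the other. We keep the new double point, which is the crossing of this column with the other row after the interchange.
\item[(iii)] The column at an end of $J$ is attached to one of the rows and crosses the other. This crossing and the new double point are the vertices of an inward bigon, which we remove by $\Rout$.
\item[(iv)] The column at an end of $J$ joins $a$ to $b$. The new double point is the vertex of an inward monogon, which we remove by Lemma~\ref{kink}.
\end{enumerate}
After doing this for each $J$, we have the diagram with $b$ above $a$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
% (i)
\begin{scope}
\fill[black!12] (0.45,0.5)--(0.7,1)--(1.9,1)--(2.15,0.5)--(1.9,0)--(0.7,0)--cycle;
\draw[thick] (0,0)--(0.2,0)--(0.7,1)--(1.9,1)--(2.4,0)--(2.6,0);
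\draw[thick,blue] (0,1)--(0.2,1)--(0.7,0)--(1.9,0)--(2.4,1)--(2.6,1);
\draw[thick] (1.3,-0.5)--(1.3,1.5);
\draw[->] (1.3,0.5)--(1.65,0.5);
\draw[thick] (0,-2.6)--(2.6,-2.6);
\draw[thick,blue] (0,-1.6)--(2.6,-1.6);
\draw[thick] (1.3,-3.1)--(1.3,-1.1);
\node at (1.3,-3.6) {(i)};
\node[left] at (0,0) {$a$};
\node[left,blue] at (0,1) {$b$};
\node[left] at (0,-2.6) {$a$};
\node[left,blue] at (0,-1.6) {$b$};
\end{scope}
% (ii)
\begin{scope}[xshift=4cm]
\draw[thick] (0,0)--(0.2,0)--(0.7,1)--(2,1);
\draw[thick,blue] (0,1)--(0.2,1)--(0.7,0)--(1.5,0)--(1.5,-0.5);
\draw[thick] (0,-2.6)--(2,-2.6);
\draw[thick,blue] (0,-1.6)--(1.5,-1.6)--(1.5,-3.1);
\node at (1,-3.6) {(ii)};
\end{scope}
% (iii)
\begin{scope}[xshift=7.3cm]
\fill[black!12] (0.45,0.5)--(0.7,1)--(1.5,1)--(1.5,0)--(0.7,0)--cycle;
\draw[thick] (0,0)--(0.2,0)--(0.7,1)--(2,1);
\draw[thick,blue] (0,1)--(0.2,1)--(0.7,0)--(1.5,0)--(1.5,1.5);
\draw[thick] (0,-2.6)--(2,-2.6);
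\draw[thick,blue] (0,-1.6)--(1.5,-1.6)--(1.5,-1.1);
\node at (1,-3.6) {(iii)};
\end{scope}
% (iv)
\begin{scope}[xshift=10.6cm]
\fill[black!12] (0.45,0.5)--(0.7,1)--(1.5,1)--(1.5,0)--(0.7,0)--cycle;
\draw[thick] (0,0)--(0.2,0)--(0.7,1)--(1.5,1)--(1.5,0);
\draw[thick,blue] (0,1)--(0.2,1)--(0.7,0)--(1.5,0);
\draw[thick] (0,-2.6)--(1.5,-2.6)--(1.5,-1.6);
\draw[thick,blue] (0,-1.6)--(1.5,-1.6);
\node at (0.8,-3.6) {(iv)};
\end{scope}
\foreach \x in {1,5,8.3,11.6}{
\draw[->] (\x,1)--(\x,0.65);
\draw[->,blue] (\x,0)--(\x,0.35);
\draw[->] (\x,-2.6)--(\x,-2.95);
\draw[->,blue] (\x,-1.6)--(\x,-1.25);
}
\end{tikzpicture}
\caption{The four cases of Lemma~\ref{raise}, up to reflection: after the $\Rin$ moves (top), and at the end (bottom).}
\label{figraise}
\end{figure}

\section{Simplifying rectangular diagrams}

\subsection{Directed round image} \

\begin{prop}\label{directed}
Without cusp merges, the diagram of any indefinite fibration $X\to S^2$ can be made rectangular with all rows facing south.
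\end{prop}

\begin{proof}
Unsink the cusps and make the diagram rectangular. Raise the highest north-facing row to the top by Lemma~\ref{raise}, and swing it over the north pole. It now faces south. Repeat until no north-facing row is left.
\end{proof}

\begin{lem}\label{fiber}
If the diagram is rectangular and all rows face south, then the regular fibers over the region containing the north pole are connected. This includes the case $Z_f=\emptyset$.
\end{lem}

\begin{proof}
We may assume that both poles are regular values. Let $F\times D^2$ be the preimage of a small north polar cap, and let $h\colon S^2\to\R$ be minus the height function. At each critical point of $h\circ f$ outside $F\times D^2$, the Hessian is negative definite on some $2$--plane. Indeed, there are three kinds of such points.
\begin{itemize}
\item At a point over the south pole, take a plane transverse to the fiber.
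\item At a Lefschetz point, the Hessian is the real part of a non-zero multiple of $z_1z_2$, and has index $2$.
\item At a fold point whose image lies on a row, $h$ increases along the arrow, and we take the $(x_1,x_2)$--plane of the fold model.
\end{itemize}
The critical set is compact, so this property survives a $C^2$--small perturbation which makes $h\circ f$ Morse outside $F\times D^2$. Hence $X$ is obtained from $F\times D^2$ by attaching handles of index at least $2$. Such handles cannot join different components. Since $X$ is connected, so is $F$.
\end{proof}

\subsection{Sorting the rows} \

The following is the main point of the paper.

\begin{prop}\label{sort}
If all rows of a rectangular diagram face south, then they can be reordered arbitrarily, without cusp merges.
\end{prop}

\begin{proof}
First, the order can be \emph{rotated}, so that the bottom row becomes the top row. To do so, swing the bottom row over the south pole, after which it faces north. Raise it past all the other rows by Lemma~\ref{raise}, and swing it over the north pole. The second swing restores its span and its arrow.

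It suffices now to interchange two rows $a$ and $b$ that are adjacent in the order.

Suppose that neither of $I_a$ and $I_b$ contains the other. Rotate until $a$ and $b$ are the two top rows. We claim that their interchange is then an isotopy. As before, we only have to look at the components $J$ of $I_a\cap I_b$. Both rows run east, so a column joining them has one on each side and gives a component that is a single point. There the interchange turns a step down into a step up, or conversely, and no double point is involved. Any other $J$ is an arc. Since it is neither $I_a$ nor $I_b$, one of its ends is an end of $a$ and the other is an end of $b$. The columns at these ends run south to rows below both $a$ and $b$. So there is exactly one double point over $J$, at the end that belongs to the upper row, and the interchange slides it to the other end; see Figure~\ref{figsort}(a). This proves the claim. After the interchange, keep rotating until all the other rows are back in their places.

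Suppose instead that, say, $I_b\subset I_a$. By an isotopy, insert a very short step in $a$ at an unoccupied longitude in the interior of $I_b$. This breaks $a$ into two rows $a'$ and $a''$, whose spans neither contain $I_b$ nor are contained in it. By the previous case we can move $b$ past both. Then $a'$ and $a''$ are adjacent again, and we flatten the step.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth]
\draw[thick] (0,0.3)--(0,1.7)--(1.4,1.7)--(1.4,0.3);
\draw[thick,blue] (0.7,0.3)--(0.7,1.1)--(2.1,1.1)--(2.1,0.3);
\draw[->] (0.35,1.7)--(0.35,1.4);
\draw[->,blue] (1.75,1.1)--(1.75,0.8);
\node[above] at (0.35,1.7) {$a$};
\node[above,blue] at (1.75,1.1) {$b$};
\node at (2.65,1) {$\cong$};
\begin{scope}[xshift=3.2cm]
\draw[thick] (0,0.3)--(0,1.1)--(1.4,1.1)--(1.4,0.3);
\draw[thick,blue] (0.7,0.3)--(0.7,1.7)--(2.1,1.7)--(2.1,0.3);
\draw[->] (0.35,1.1)--(0.35,0.8);
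\draw[->,blue] (1.75,1.7)--(1.75,1.4);
\node[above] at (0.35,1.1) {$a$};
\node[above,blue] at (1.75,1.7) {$b$};
\end{scope}
\node at (2.65,-0.5) {(a)};
\begin{scope}[xshift=7cm]
\fill[black!12] (1,1.2)--(1.5,1.2)--(1.5,0.8)--(3.5,0.8)--(3.5,0.4)--(4,0.4)--(4,0)--(0,0)--(0,0.4)--(1,0.4)--cycle;
\draw[dashed] (0,0)--(0,2.3);
\draw[dashed] (4,0)--(4,2.3);
\draw[thick] (0,0.4)--(1,0.4)--(1,2)--(3,2)--(3,1.6)--(4,1.6);
\draw[thick] (0,1.6)--(2,1.6)--(2,1.2)--(4,1.2);
\draw[thick] (0,1.2)--(1.5,1.2)--(1.5,0.8)--(3.5,0.8)--(3.5,0.4)--(4,0.4);
\draw[->] (2.5,0.8)--(2.5,0.5);
\draw[->] (2.5,2)--(2.5,1.7);
\fill (1,1.2) circle (1.6pt);
\node at (0.8,1.02) {$x$};
\node at (0.82,1.85) {$c$};
\node[above] at (2,2) {$r_1$};
\node at (2,-0.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Interchanging the two top rows. (b) A spiral, with its inward monogon shaded. The dashed meridians are identified.}
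\label{figsort}
\end{figure}

\subsection{Connected round locus, embedded image and connected fibers} \

\begin{proof}[Proof of Theorem~\ref{main}]
If $Z_f=\emptyset$, then $f$ is a Lefschetz fibration, with connected fibers by Lemma~\ref{fiber}, and it is already simplified. So assume $Z_f\neq\emptyset$. We keep the name $f$ as the map changes.

\step{1} Make the diagram rectangular with all rows facing south, by Proposition~\ref{directed}.

\step{2} If $Z_f$ is disconnected, choose rows $a$ and $b$ from different components, named so that $I_b\not\subset I_a$. By Proposition~\ref{sort}, make $a$ the top row and $b$ the second. Each then has a subarc whose higher side is the region containing the north pole. Flip both subarcs. The new cusps point into that region, and its regular fibers are connected by Lemma~\ref{fiber}. So we can merge a cusp from $a$ with a cusp from $b$, which lowers the number of components of $Z_f$ by one. Return to Step~1, and go on to Step~3 once $Z_f$ is connected.

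\step{3} Label the rows $r_1,\dots,r_n$ in the order in which the oriented curve runs through them. By Proposition~\ref{sort}, put them in this order from top to bottom. Call such a diagram a \emph{spiral}; see Figure~\ref{figsort}(b). For $i<n$, the column from $r_i$ to $r_{i+1}$ crosses nothing, so all double points lie on the column $c$ from $r_n$ to $r_1$.

If there are double points, let $x$ be the lowest one, and let $r_j$ be the row through it. Starting from $x$ along $r_j$, the curve goes once around the sphere to the foot of $c$, and then up $c$ to $x$, without meeting another double point. This loop bounds an inward monogon containing the south pole. Delete it by Lemma~\ref{kink}. What remains is a spiral with one double point fewer, whose rows are $r_1,\dots,r_j$, the last cut off at $x$. Repeating this, we reach a spiral which is an embedded circle.

\step{4} By Lemma~\ref{fiber}, the regular fibers on the higher side of this circle are connected. Perform a flip and slip: flip the circle twice, so that the disk on its lower side becomes an inward bigon, and remove the bigon by $\Rout$. The round image is again an embedded circle, and the former higher side is now its lower side. So the regular fibers on the lower side are connected. Those on the higher side are obtained from them by adding a tube, and are connected too.

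Finally, with all cusps unsunk, push the Lefschetz critical values to the higher side. Each singular fiber is a nearby regular fiber with a loop collapsed, hence connected. The fibration is now simplified, and only the moves listed in the theorem have been used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{samelocus}]
After Step~1, sort the rows so that those of each component are consecutive and form a spiral. Step~3 turns the lowest spiral into an embedded circle. Rotate its rows to the top and repeat with the next spiral. We end with parallel circles whose arrows point south, and with a connected regular fiber $F$ over the north pole by Lemma~\ref{fiber}.

Apply flip and slip to the lowest circle, so that its arrow points north. Move it north past each circle whose arrow still points south, using one $\Rin$ and one $\Rout$ each time. Repeat until all arrows point north. None of this changes the map over the north pole, so every regular fiber is now obtained from $F$ by adding tubes. The result is fiber-connected and directed, with embedded singular image. Since no cusp merge was used, the round locus has changed only by isotopy.
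\end{proof}

\begin{rk}
If $Z_f$ has $\ell\geq1$ components, the algorithm of Theorem~\ref{main} uses exactly $\ell-1$ cusp merges. This is the least possible with these moves, as none of the others changes the number of components.
\end{rk}

\begin{rk}
Sorting can remove a bigon between two arcs with parallel arrows, although the corresponding local move is obstructed in general \cite[Remark~3.4]{BS}. There is no conflict, because a rotation is not local. It carries a fold arc over both poles, adding a tube to the fibers there. It also creates four Lefschetz singularities, two for each end of the row, through case~(iv) of Lemma~\ref{raise}.
\end{rk}

\begin{thebibliography}{99}

\bibitem{ADK} D.~Auroux, S.~K.~Donaldson and L.~Katzarkov, \emph{Singular Lefschetz pencils}, Geom. Topol. \textbf{9} (2005), 1043--1114.

\bibitem{B2} R.~\.{I}.~Baykur, \emph{Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), Art. ID rnn101.

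\bibitem{B1} R.~\.{I}.~Baykur, \emph{Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. \textbf{240} (2009), 201--230.

\bibitem{BS} R.~\.{I}.~Baykur and O.~Saeki, \emph{Simplifying indefinite fibrations on $4$--manifolds}, arXiv:1705.11169. Statement numbers refer to the 2017 version.

\bibitem{BH} S.~Behrens and K.~Hayano, \emph{Elimination of cusps in dimension $4$ and its applications}, Proc. Lond. Math. Soc. \textbf{113} (2016); arXiv:1210.5948.

\bibitem{Ce} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{Cr} P.~R.~Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. \textbf{64} (1995), 37--58.

\bibitem{D} I.~A.~Dynnikov, \emph{Arc-presentations of links: monotonic simplification}, Fund. Math. \textbf{190} (2006), 29--76.

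\bibitem{La} F.~Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. \textbf{23} (2014); arXiv:1202.1130.

\bibitem{L} Y.~Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. \textbf{13} (2009), 277--318.

\bibitem{Lev} H.~I.~Levine, \emph{Elimination of cusps}, Topology \textbf{3} (1965), suppl.~2, 263--296.

\bibitem{M} W.~W.~Menasco, \emph{Recognizing destabilization, exchange moves and flypes}, arXiv:1201.5436.

\bibitem{S} O.~Saeki, \emph{Simplifying generic smooth maps to the $2$--sphere and to the plane}, arXiv:2407.10145.

\bibitem{W} J.~D.~Williams, \emph{Existence of two-parameter crossings, with applications}, arXiv:1411.1742.

\end{thebibliography}

\end{document}
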